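\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Rand}{\textsf{Rand}}
\newcommand{\HR}{\textsf{HeightRand}}
\newcommand{\BS}{\textsf{BiasedStart}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Coordination Mechanism with Price of Anarchy Below Two\\ for Weighted Completion Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In selfish scheduling on unrelated machines, every job picks the machine on which it expects to finish earliest, and the social cost is the total weighted completion time. The quality of the equilibria depends on the local policy by which each machine orders its jobs. Since 2011, the best known bound on the \emph{price of anarchy} ($PoA$) of such a policy has been $32/15\approx2.133$, proved by Cole, Correa, Gkatzelis, Mirrokni and Olver for their randomized policy \Rand. We give a simple policy with $PoA\le1.932$. Like \Rand, it is strongly local, anonymous and non-preemptive, and it never idles. The bound holds for all mixed Nash and coarse correlated equilibria. No better analysis of \Rand\ could give this result, since we show that its $PoA$ exceeds $2.04$. For uniform Smith ratios we reduce the best known bound from $2$ to $41/24$, which is within $1/24$ of the best possible for policies of this kind. Our proof for uniform ratios adapts the height-based cost shares that Wang and Zhang introduced for selfish bin packing.
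\end{abstract}

\section{Introduction}
Minimizing the total weighted completion time on unrelated machines is a basic problem of scheduling theory. Job $j$ has a weight $w_j$ and needs time $p_{ij}$ on machine $i$. The goal is to assign and order the jobs so that $\sum_jw_jC_j$ is as small as possible, where $C_j$ is the completion time of $j$. Once the assignment is fixed, it is optimal for each machine to follow \emph{Smith's rule} \cite{S56}, that is, to run its jobs in non-decreasing order of the \emph{Smith ratios} $p_{ij}/w_j$. Finding the best assignment is APX-hard \cite{HSW01}. Centralized approximation algorithms have progressed from the ratio $3/2$ \cite{Sk01} to a recently announced $1.3168+\varepsilon$ \cite{TX26}.

In a decentralized system, the assignment is made by the jobs themselves, and each job cares only about its own completion time. The designer can still choose how a machine orders the jobs that it receives. Such a choice of local policies is called a \emph{coordination mechanism} \cite{CKN09}, and it turns every instance $G$ into a game. Let $NE(G)$ be the set of mixed Nash equilibria of this game, $C(\pi)$ the expected total weighted completion time under $\pi$, and $OPT(G)$ the cost of a best centralized schedule. The price of anarchy \cite{KP99} of the mechanism, also called its coordination ratio, is
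$$PoA=\sup_G\ \sup_{\pi\in NE(G)}\frac{C(\pi)}{OPT(G)}.$$
The benchmark $OPT(G)$ uses Smith's rule. A policy that departs from this rule in order to improve incentives is therefore charged for the resulting delays.

\subsection{Related Work}
Coordination mechanisms were first studied for the makespan objective \cite{CKN09,ILMS09,C13,AFJMS15}. For weighted completion time, Correa and Queyranne \cite{CQ12} showed that Smith's rule has $PoA=4$ on restricted related machines, and that it may have no pure equilibrium. Cole et al.\ \cite{CCGMO} extended the bound $4$ to unrelated machines and found two better policies. The preemptive policy \textsf{ProportionalSharing} has $PoA=(3+\sqrt5)/2\approx2.618$. The policy \Rand\ draws a random order that favors small Smith ratios, and they placed its $PoA$ between $5/3$ and $32/15$. Both policies induce exact potential games.

Later work widened the scope of these results. Abed et al.\ \cite{ACH14} considered players who own several jobs. Caragiannis et al.\ \cite{CGV17} related the two policies to cost-sharing protocols, and obtained a centralized local search algorithm with ratio about $1.81$. Kashaev \cite{K25} reproved the bounds $4$, $2.618$ and $32/15$ by semidefinite dual fitting and extended them to congestion games. That paper also improves the bound for \Rand\ to $2$ in two settings: when the Smith ratios on each machine are uniform, a case studied algorithmically in \cite{KST17}, and when the benchmark is weakened by forcing the optimum to use \Rand\ as well. To our knowledge, it has remained open whether any coordination mechanism beats $32/15$ in general, or beats $2$ even for uniform ratios.

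A related rule appears in another game. For selfish bin packing, Wang and Zhang \cite{WZ22} replaced proportional cost sharing by their \emph{local-size-based} (LSB) rules. The items of a bin are stacked, and an item of size $s$ at \emph{height level} $h$ pays $\int_h^{h+s}f(x)\,dx$ for a decreasing density $f$, with any remainder going to the bottom item. Their basic density falls linearly to zero at a threshold $\Lambda$. Two features of this rule have parallels here. An item is treated according to its size and to how much lies below it. Moreover, the sum of the integrals does not depend on how the stack is cut into items. Wang and Zhang also turned their rule into a scheduling policy, with the number of machines used as the social cost. They do not consider total weighted completion time.

\subsection{Our Contributions}
We propose the policy \HR. It gives each job a priority bonus equal to its length times a decreasing function of its height level, and then runs \Rand\ with the modified priorities. We prove that its $PoA$ is at most $1.932$ on unrelated machines. In the proof we stack the jobs of an optimal machine and bound their interactions by integrals of decreasing densities. The inner product space in which we work is that of \cite{CCGMO}, and the passage from one machine to equilibria is the smoothness argument of \cite{R15}.

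For uniform Smith ratios we give a second policy with $PoA\le41/24<1.709$. Here the linear density of \cite{WZ22} is itself the certificate of efficiency. No strongly local, anonymous policy without preemption or idle time has $PoA$ below $5/3=40/24$ on these instances.

We also show why a new policy is needed. The $PoA$ of \Rand\ exceeds $2.04$, and every strongly local policy without preemption or idle time that always induces an exact potential game has $PoA\ge2$. Our policies thus have no exact potential in general, and we do not claim that they always have pure equilibria. Mixed equilibria always exist, and our bounds cover all of them.

\medskip
\noindent\textbf{Organization of the Paper.} Section \ref{se:model} describes the game and the policy \HR, which is analyzed in Section \ref{se:main}. Section \ref{se:uniform} treats uniform Smith ratios, and Section \ref{se:lower} proves the lower bounds for \Rand\ and for potential games. Section \ref{se:ext} carries the upper bounds over to congestion games. Section \ref{se:con} lists the remaining questions.

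\section{Game Model and A New Scheduling Policy}\label{se:model}
We first fix the notation and reduce the problem to an inequality for a single machine. Then we define the policy.

\subsection{Definitions}
There are finitely many jobs and machines. Job $j$ has weight $w_j>0$ and processing time $p_{ij}\in(0,\infty]$ on machine $i$. Its strategy $b_j$ is a machine on which this time is finite. Its cost $c_j(\mathbf b)$ in a profile $\mathbf b$ is $w_j$ times its expected completion time, where the expectation is over the random choices of the policy.

\begin{definition}
A distribution $\pi$ over profiles is a \emph{coarse correlated equilibrium} (CCE) if $\mathbb E_{\mathbf b\sim\pi}[c_j(\mathbf b)]\le\mathbb E_{\mathbf b\sim\pi}[c_j(b'_j,\mathbf b_{-j})]$ for every job $j$ and every strategy $b'_j$. It is a \emph{mixed Nash equilibrium} if it is also a product distribution, and a \emph{pure Nash equilibrium} if it is concentrated on one profile.
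\end{definition}

All our upper bounds hold for CCEs, and all our lower bounds use pure equilibria.

\begin{definition}[{\sc Properties of Policies}]\label{def:prop}
A policy is:
\begin{enumerate}
\item \emph{strongly local}, if a machine uses only the names and weights of its own jobs and their processing times on this machine;
\item \emph{anonymous}, if the distribution of the schedule is invariant under renaming the jobs;
\item \emph{sequential}, if the jobs are run one after another from time $0$, in a possibly random order, with no preemption, idle time or delayed release;
\item \emph{efficient}, if the schedule can be sampled, and the costs computed, with polynomially many arithmetic operations.
\end{enumerate}
\end{definition}

When discussing one machine we omit its index, and write $p_j$ for the processing time and $\rho_j=p_j/w_j$ for the Smith ratio. If the machine receives the set $S$, then $c_j(S)$ is the cost of $j\in S$, and $c(S)=\sum_{j\in S}c_j(S)$. The cost of $S$ under Smith's rule is $\opt(S)$. The following statement is the standard smoothness argument \cite{R15}.

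\begin{proposition}\label{pr:smooth}
Let $\mu<1$. Suppose that on every machine, any two job sets $S$ and $T$, not necessarily disjoint, satisfy
\begin{equation}\label{eq:smooth}
\sum_{j\in T}c_j(S\cup\{j\})\le\lambda\,\opt(T)+\mu\,c(S).
\end{equation}
Then every CCE $\pi$ has $C(\pi)\le\frac{\lambda}{1-\mu}OPT(G)$.
\end{proposition}
\begin{proof}
Let $T_i$ be the set of jobs on machine $i$ in an optimal schedule, and $S_i$ the random set of jobs on $i$ under $\pi$. No job of $T_i$ gains by deviating to $i$. Hence
\[C(\pi)\le\mathbb E\sum_i\sum_{j\in T_i}c_j(S_i\cup\{j\})\le\lambda\,OPT(G)+\mu\,C(\pi).\qedhere\]
\end{proof}

\subsection{A height-based policy}
Under \Rand, job $k$ precedes job $j$ with probability $\rho_j/(\rho_j+\rho_k)$. The cost of $j\in S$ is then
\begin{equation}\label{eq:rand}
w_jp_j+\sum_{k\in S\setminus\{j\}}J_{jk},\qquad\text{where }J_{jk}:=w_jw_k\frac{\rho_j\rho_k}{\rho_j+\rho_k}.
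\end{equation}
The order depends only on the ratios. As Section \ref{se:lower} shows, a crowd of short jobs can then keep a long job away from the machine where it belongs. We therefore favor jobs that are long compared with the work ahead of them.

\paragraph{Policy \HR.} A machine that receives the set $S$ proceeds as follows.
\begin{itemize}
\item[1).] For each $j\in S$, compute its \emph{height level}, which is its expected starting time under \Rand:
\[h_j(S):=\sum_{k\in S\setminus\{j\}}p_k\frac{\rho_j}{\rho_j+\rho_k}.\]
\item[2).] Define the \emph{bonus} and the \emph{modified ratio} of $j$ by
\[e_j(S):=\frac{p_j}{2h_j(S)+\frac54p_j},\qquad\sigma_j(S):=\frac{\rho_j}{1+e_j(S)}.\]
\item[3).] Keep these numbers fixed. Repeatedly draw the next job to run among the remaining ones, choosing $j$ with probability proportional to $1/\sigma_j(S)$.
\end{itemize}

The bonus resembles an LSB share with the density $1/(2x)$. Instead of integrating this density over $[h_j,h_j+p_j]$, we multiply the length $p_j$ by its value at $h_j+\frac58p_j$.

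Conditioning on the first draw that selects $j$ or $k$ shows that $k$ precedes $j$ with probability $\sigma_j/(\sigma_j+\sigma_k)$. Thus
\begin{equation}\label{eq:cost}
c_j(S)=w_jp_j+\sum_{k\in S\setminus\{j\}}w_jp_k\frac{\sigma_j(S)}{\sigma_j(S)+\sigma_k(S)}.
\end{equation}
The next two observations are immediate from the definition.

\begin{observation}
\HR\ has all the properties in Definition \ref{def:prop}, and uses $O(|S|^2)$ arithmetic operations.
\end{observation}
\begin{observation}\label{ob:mono}
If $k\in S\subseteq S'$, then $h_k(S)\le h_k(S')$, and therefore $\sigma_k(S)\le\sigma_k(S')\le\rho_k$.
\end{observation}

\section{A Price of Anarchy Below Two}\label{se:main}
This section proves our main result.

\begin{theorem}\label{th:main}
\HR\ satisfies \eqref{eq:smooth} with $\lambda=1.288$ and $\mu=\frac13$. Hence its $PoA$ on unrelated machines is at most $1.932$.
\end{theorem}

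We first represent the set $S$ by a function whose squared norm is at most $c(S)$ and which controls all deviations to the machine. Then we stack the jobs of $T$ and split the remaining terms among them.

\subsection{Paying for the bonuses}
For $a>0$ let $E_a(t):=\exp(-t/a)$. In $L^2[0,\infty)$ we have $\ip{E_a}{E_b}=ab/(a+b)$, which is the kernel used in \cite{CCGMO}. For a job set $S$, define
\[F_S:=\sum_{k\in S}\big(1+e_k(S)\big)w_kE_{\sigma_k(S)}.\]
Since $(1+e_k)w_k\sigma_k=p_k$, every $a>0$ satisfies
\begin{equation}\label{eq:field}
\ip{E_a}{F_S}=\sum_{k\in S}p_k\frac{a}{a+\sigma_k(S)}.
\end{equation}
Without bonuses, $c(S)$ would exceed $\|F_S\|^2$ by $\frac12\sum_jw_jp_j$. The bonuses are chosen so that this surplus pays for them.

\begin{lemma}\label{le:norm}
For every job set $S$, we have $\|F_S\|^2\le c(S)$.
\end{lemma}
\begin{proof}
We omit the argument $S$. For $j\ne k$, let
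\[I_{jk}:=w_jp_k\frac{\sigma_j}{\sigma_j+\sigma_k}=\frac{(1+e_k)w_jw_k\rho_j\rho_k}{(1+e_k)\rho_j+(1+e_j)\rho_k}.\]
By \eqref{eq:field}, $\|F_S\|^2=\sum_j(1+e_j)\big(\frac12w_jp_j+\sum_{k\ne j}I_{jk}\big)$. Together with \eqref{eq:cost}, this gives
\begin{equation}\label{eq:diff}
c(S)-\|F_S\|^2=\sum_j\frac{1-e_j}{2}w_jp_j-\sum_{\{j,k\}}(e_jI_{jk}+e_kI_{kj}),
\end{equation}
where the last sum is over unordered pairs of distinct jobs.

Put $d_j=h_j/p_j$, so that $e_j(2d_j+\frac54)=1$. In particular $2e_jd_j\le1$, and
\[\frac{1-e_j}{2}=e_jd_j+\frac{e_j}{8}\ge\Big(e_j+\frac{e_j^2}{4}\Big)d_j.\]
As $w_jp_jd_j=w_jh_j=\sum_{k\ne j}J_{jk}$, the first sum in \eqref{eq:diff} is at least
\[\sum_{\{j,k\}}\Big(e_j+e_k+\frac{e_j^2+e_k^2}{4}\Big)J_{jk}.\]
Now take one pair, named so that $e_j\ge e_k$. The common denominator of $I_{jk}$ and $I_{kj}$ is at least $(1+e_k)(\rho_j+\rho_k)$. Therefore
\[e_jI_{jk}+e_kI_{kj}\le\Big(e_j+e_k\frac{1+e_j}{1+e_k}\Big)J_{jk}=\Big(e_j+e_k+\frac{e_k(e_j-e_k)}{1+e_k}\Big)J_{jk}\le\Big(e_j+e_k+\frac{e_j^2}{4}\Big)J_{jk}.\]
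So \eqref{eq:diff} is non-negative.
\end{proof}

A job that joins $S$ changes the bonuses of the jobs already there. By Observation \ref{ob:mono} it can only lower them, so the same function $F_S$ serves for every deviating job.

\begin{lemma}\label{le:dev}
Let $j$ be any job, possibly in $S$, and let $S'=S\cup\{j\}$. Then
\[c_j(S')\le w_jp_j+w_j\ip{E_{\sigma_j(S')}}{F_S}\qquad\text{and}\qquad h_j(S')\le\ip{E_{\rho_j}}{F_S}.\]
\end{lemma}
\begin{proof}
For each $k\in S\setminus\{j\}$, replace $\sigma_k(S')$ by $\sigma_k(S)$ in formula \eqref{eq:cost} for $c_j(S')$. Likewise, replace $\rho_k$ by $\sigma_k(S)$ in the denominators of $h_j(S')$. By Observation \ref{ob:mono}, no term decreases. Both bounds now follow from \eqref{eq:field}, whose additional term for $k=j$, if present, is positive.
\end{proof}

\subsection{Stacking the optimal jobs}
Stack the jobs of $T$ from height $0$ upwards in non-increasing order of $\rho_j$, using the weights as sizes. Job $j$ occupies an interval $[A_j,B_j]$ of length $w_j$. Smith's rule runs this stack from the top down, so $B_j$ is the total weight of the jobs whose completion times include $p_j$. Hence
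\begin{equation}\label{eq:opt}
\opt(T)=\sum_{j\in T}p_jB_j.
\end{equation}
Let $q_j:=A_j/B_j\in[0,1)$. This number is $0$ for the bottom job, and close to $1$ for a job that is light compared with what lies below it. Define
\[Z(q):=0.415+1.23q-0.488q^2+0.125q^3,\]
which is positive on $[0,1]$.

The next lemma supplies the coefficients for a Schur-type test. It takes the place of the inequality of Chung, Hajela and Seymour \cite{CHS88} used in \cite{CCGMO}. The difference is that it gives each job its own bound, depending on its place in the stack.

\begin{lemma}\label{le:stack}
There are numbers $\theta_{jk}$, for $j,k\in T$, such that $\theta_{jk}+\theta_{kj}=1$ for all $j,k$, and
\[2\sum_{k\in T}w_k\theta_{jk}^2\le\frac54B_jZ(q_j)\qquad\text{for all }j\in T.\]
\end{lemma}
\begin{proof}
For $x,y>0$, let
\[\theta(x,y):=\begin{cases}\dfrac{x^2}{2y^2},&\text{for }x\le y;\\[2mm]1-\dfrac{y^2}{2x^2},&\text{for }x\ge y.\end{cases}\]
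Then $\theta(x,y)+\theta(y,x)=1$. Let $\theta_j(y)$ be the average of $\theta(x,y)$ over $x\in[A_j,B_j]$, and let $\theta_{jk}$ be the average of $\theta_j(y)$ over $y\in[A_k,B_k]$. It follows that $\theta_{jk}+\theta_{kj}=1$, and in particular $\theta_{jj}=\frac12$.

Fix $j$, write $A,B,q$ for $A_j,B_j,q_j$, and consider the decreasing density $\theta_j(y)^2$. By Jensen's inequality,
\[w_k\theta_{jk}^2\le\int_{A_k}^{B_k}\theta_j(y)^2dy,\]
and the right-hand side is the share of job $k$ under this density. However the rest of the stack is cut into jobs, the shares of the jobs $k\ne j$ add up to at most the mass of the density outside $[A,B]$. We have
\[\theta_j(y)=1-\frac{y^2}{2AB}\quad\text{for }0<y\le A,\qquad\theta_j(y)=\frac{A^2+AB+B^2}{6y^2}\quad\text{for }y\ge B.\]
Integration gives
\[\int_0^A\theta_j(y)^2dy=B\Big(q-\frac{q^2}{3}+\frac{q^3}{20}\Big),\qquad\int_B^\infty\theta_j(y)^2dy=\frac{B(1+q+q^2)^2}{108}.\]
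Adding $w_j\theta_{jj}^2=B(1-q)/4$ and doubling, we obtain
\[2\sum_kw_k\theta_{jk}^2\le\frac54B\Big(\frac{56}{135}+\frac{166}{135}q-\frac{22}{45}q^2+\frac{74}{675}q^3+\frac{2}{135}q^4\Big).\]
After replacing $q^4$ by $q^3$, each coefficient in the parentheses is at most the corresponding coefficient of $Z$.
\end{proof}

The remaining step concerns a single job. A job with a low height level receives a large bonus. A job with a high height level receives little, but by Lemma \ref{le:dev} it certifies that $F_S$ is large. The multiplier $\varepsilon$ below balances these two effects.

\begin{claim}\label{cl:one}
Let $q\in[0,1)$, and put $v=1-q$, $Z=Z(q)$ and $\varepsilon=Zv/8$. Then $0<\varepsilon\le\frac1{15}$, and every $d\ge0$ satisfies
\[v(1-\varepsilon d)+Z\Big(1-\frac{1}{2d+9/4}+\varepsilon\Big)\le1.288.\]
\end{claim}
\begin{proof}
Since $q^3\le q^2$, we have
\[Z+\tfrac98v\le1.54+0.105q-0.363q^2\le1.54+\frac{0.105^2}{4\cdot0.363}<1.548.\]
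By the AM--GM inequality, $\varepsilon=\frac19Z\cdot\frac98v\le1.548^2/36<\frac1{15}$.

Put $y=2d+\frac94$. The expression in the claim equals
\[v+Z+\varepsilon\Big(Z+\frac98v\Big)-\Big(\frac{\varepsilon vy}{2}+\frac Zy\Big).\]
The last parenthesis is at least $\sqrt{2\varepsilon vZ}=Zv/2$. So the expression is at most
\begin{align*}
v+Z-Zv\Big(\frac12-\frac{1.548}{8}\Big)&=1-q+Z(q)(0.6935+0.3065q)\\
&=1.2878025-0.0197975q+0.038567q^2-0.0628845q^3+0.0383125q^4\\
&\le1.288-q\,(0.019-0.039q+0.024q^2),
\end{align*}
where we used $q^4\le q^3$. The final quadratic is positive because $39^2<4\cdot19\cdot24$.
\end{proof}

\bigskip
\noindent\textbf{Proof of Theorem \ref{th:main}}
\begin{proof}
Fix $S$ and $T$. For $j\in T$, set
\[d_j:=\frac{h_j(S\cup\{j\})}{p_j},\qquad\tau_j:=\sigma_j(S\cup\{j\})=\rho_j\Big(1-\frac1{2d_j+9/4}\Big),\qquad\varepsilon_j:=\frac{Z(q_j)(1-q_j)}{8}.\]
Let $V_j:=w_j(E_{\tau_j}+\varepsilon_jE_{\rho_j})$ and $V:=\sum_{j\in T}V_j$. Add $\varepsilon_jw_j$ times the second inequality of Lemma \ref{le:dev} to the first one, and sum over $T$. This yields
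\begin{equation}\label{eq:sum}
\sum_{j\in T}c_j(S\cup\{j\})\le\sum_{j\in T}w_jp_j(1-\varepsilon_jd_j)+\ip{V}{F_S}.
\end{equation}
By the Cauchy--Schwarz inequality and Lemma \ref{le:norm},
\begin{equation}\label{eq:cs}
\ip{V}{F_S}\le\frac34\|V\|^2+\frac13\|F_S\|^2\le\frac34\|V\|^2+\frac13c(S).
\end{equation}

To bound $\|V\|^2$, note that $\ip{E_a}{E_b}=ab/(a+b)$ is the minimum of $\theta^2a+(1-\theta)^2b$ over all real $\theta$. Apply this with $\theta=\theta_{jk}$ to each of the four terms of $\ip{V_j}{V_k}$. For all $j,k\in T$, including $j=k$, we get
\[\ip{V_j}{V_k}\le w_jw_k\Big(\theta_{jk}^2(\tau_j+\varepsilon_j\rho_j)(1+\varepsilon_k)+\theta_{kj}^2(\tau_k+\varepsilon_k\rho_k)(1+\varepsilon_j)\Big).\]
Sum over all ordered pairs. Since $1+\varepsilon_k\le\frac{16}{15}$ by Claim \ref{cl:one}, Lemma \ref{le:stack} gives
\[\frac34\|V\|^2\le\frac45\sum_{j\in T}w_j(\tau_j+\varepsilon_j\rho_j)\cdot2\sum_{k\in T}w_k\theta_{jk}^2\le\sum_{j\in T}p_jB_jZ(q_j)\Big(\frac{\tau_j}{\rho_j}+\varepsilon_j\Big).\]
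Combining this with \eqref{eq:sum}, \eqref{eq:cs} and $w_j=B_j(1-q_j)$, we find
\[\sum_{j\in T}c_j(S\cup\{j\})\le\frac13c(S)+\sum_{j\in T}p_jB_j\Big[(1-q_j)(1-\varepsilon_jd_j)+Z(q_j)\Big(\frac{\tau_j}{\rho_j}+\varepsilon_j\Big)\Big].\]
Each bracket is at most $1.288$ by Claim \ref{cl:one}. So by \eqref{eq:opt} the right-hand side is at most $\frac13c(S)+1.288\,\opt(T)$. Proposition \ref{pr:smooth} now gives $PoA\le\frac32\cdot1.288=1.932$.
\end{proof}

\section{A Nearly Best Policy for Uniform Smith Ratios}\label{se:uniform}
An instance has \emph{uniform Smith ratios} if every machine $i$ has a number $r_i$ with $p_{ij}\in\{r_iw_j,\infty\}$ for all $j$. For these instances we determine the best achievable $PoA$ up to $1/24$, among the policies with the properties in Definition \ref{def:prop}.

\subsection{The upper bound}
Both sides of \eqref{eq:smooth} are proportional to $r_i$, so we may assume that $p_j=w_j$, and we call this number the size of $j$. Every order of a set $S$ of total size $L$ has the same cost, namely
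\begin{equation}\label{eq:unif}
c(S)=\opt(S)=\frac12\Big(L^2+\sum_{j\in S}w_j^2\Big).
\end{equation}
A sequential policy is therefore a budget-balanced rule for sharing this cost.

\paragraph{Policy \BS.} For a non-empty set $S$ of total size $L$, let
\[Q:=\sum_{j\in S}\Big(\frac{w_j}{L}\Big)^2,\qquad\gamma:=\min\Big\{\frac34,\ \frac{\max\{1-2Q,0\}}{2Q^2}\Big\}.\]
With probability $\gamma$, draw the first job with probability proportional to its size. Otherwise draw it uniformly. Run the remaining jobs in a uniformly random order.

\medskip
This policy has all the properties in Definition \ref{def:prop}.

\begin{theorem}\label{th:unif}
For uniform Smith ratios, \BS\ satisfies \eqref{eq:smooth} with $\lambda=\frac{41}{32}$ and $\mu=\frac14$. Hence its $PoA$ is at most $\frac{41}{24}$.
\end{theorem}

Let $\lambda=\frac{41}{32}$. We spread a quarter of the cost of a job set $R$ according to the linear density of \cite{WZ22}, with a threshold that depends on $R$:
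\[\Lambda_R:=\sqrt{\frac{c(R)}{2\lambda}},\qquad f_R(x):=\lambda\max\{\Lambda_R-x,0\},\qquad\int_0^\infty f_R(x)\,dx=\frac{c(R)}4.\]
Apart from the term $\lambda w_j^2$, a job never pays more than the share it would have at the bottom of a stack with this density.

\begin{lemma}\label{le:share}
For every $j\in S$, we have $c_j(S)\le\lambda w_j^2+\int_0^{w_j}f_{S\setminus\{j\}}(x)\,dx$.
\end{lemma}
\begin{proof}
Both sides are homogeneous of degree two in the sizes, so let $L=1$. Put $K:=c(S)=(1+Q)/2$. By \eqref{eq:unif}, $c(S\setminus\{j\})=K-w_j$, and in particular $w_j\le K$. Job $k$ precedes job $j$ with probability $\frac12+\frac\gamma2(w_k-w_j)$. Thus the expected completion time of $j$ is $a+sw_j$, where
\[a:=\frac{1+\gamma Q}{2},\qquad s:=\frac{1-\gamma}{2}.\]
For $w\in[0,K]$ let $\Lambda(w):=\sqrt{(K-w)/(2\lambda)}$, and let $w_0\in(0,K)$ be the unique solution of $w=\Lambda(w)$. The right-hand side of the lemma equals $w_ju(w_j)$, where
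\[u(w):=\begin{cases}\lambda\Lambda(w)+\dfrac{\lambda w}{2},&\text{for }0\le w\le w_0;\\[2mm]\lambda w+\dfrac{K-w}{4w},&\text{for }w_0\le w\le K.\end{cases}\]
The two formulas agree at $w_0$. We must show that $u(w)\ge a+sw$, and for this it suffices to prove
\[\text{(i) }\ \Big(a+\frac14\Big)^2\le(\lambda-s)K\qquad\text{and}\qquad\text{(ii) }\ a^2\le\frac{\lambda K}{2}.\]
Indeed, for $w\ge w_0$, the AM--GM inequality and (i) give $u(w)-sw\ge\sqrt{(\lambda-s)K}-\frac14\ge a$. Condition (ii) says that $u(0)\ge a$. As $u$ is concave on $[0,w_0]$, the inequality at the two endpoints implies it on that whole interval.

Condition (i) is equivalent to
\[11-25Q-16\gamma(1-2Q)+16\gamma^2Q^2\le0.\]
If $\gamma=0$, then $Q\ge\frac12$ and this holds. If $\gamma=(1-2Q)/(2Q^2)$, then the left-hand side equals $-(5Q-2)^2(Q+1)/Q^2$. If $\gamma=\frac34$, then $3Q^2+4Q\le2$, so $Q<0.39$, and the left-hand side is $9Q^2-Q-1<0$.

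Condition (ii) is equivalent to $(1+\gamma Q)^2\le\lambda(1+Q)$, which is clear for $\gamma=0$. Otherwise $Q<\frac12$ and $\gamma\le\frac34$. The convex function $(1+\frac34Q)^2-\lambda(1+Q)$ takes the values $-\frac9{32}$ at $Q=0$ and $-\frac1{32}$ at $Q=\frac12$, so it is negative in between.
\end{proof}

\bigskip
\noindent\textbf{Proof of Theorem \ref{th:unif}}
\begin{proof}
Stack the jobs of $T$ in any order, with $j$ occupying $[A_j,B_j]$. We have $f_{S\setminus\{j\}}\le f_S$, because $c(S\setminus\{j\})\le c(S)$. Also $f_S(x)\le f_S(x+A_j)+\lambda A_j$ for all $x\ge0$. Applying Lemma \ref{le:share} to $S\cup\{j\}$ therefore gives
\[c_j(S\cup\{j\})\le\lambda w_j^2+\int_0^{w_j}f_S(x)\,dx\le\lambda w_jB_j+\int_{A_j}^{B_j}f_S(x)\,dx.\]
Summed over $T$, the first terms give $\lambda\,\opt(T)$ by \eqref{eq:opt}, and the shares add up to at most $c(S)/4$.
\end{proof}

\subsection{The lower bound}
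Cole et al.\ \cite{CCGMO} proved the lower bound $5/3$ for \Rand. The same value holds for our whole class of policies. We include a short proof, which uses trees of the kind introduced by Caragiannis et al.\ \cite{CFKKM}.

\begin{proposition}\label{pr:53}
Every strongly local, anonymous and sequential policy has $PoA\ge\frac53$, even for uniform Smith ratios and unit weights.
\end{proposition}
\begin{proof}
Take a rooted tree of depth $2H$ in which a vertex of depth $d$ has $n_d$ children, where $n_d=2$ for $d<H$, $n_d=1$ for $H\le d<2H$, and $n_{2H}=0$. The vertices are machines. Each edge is a job of weight one that can use only its two endpoints. A machine of depth $d$ needs time $r_d$ per job, where $(n_d+1)r_d=(n_{d+1}+2)r_{d+1}$. By anonymity, each of $n$ jobs on such a machine has cost $(n+1)r_d/2$. So placing every job on the endpoint nearer to the root is a pure equilibrium.

Let $R_d$ be $r_d$ times the number of machines of depth $d$, scaled so that $R_{H-1}=1$. For $0\le t<H$ we have $R_{H-1-t}=(2/3)^t$ and $R_{H+t}=2(2/3)^t$. Moreover $R_{2H}=R_{2H-1}$. With $g=\sum_{t=0}^{H-1}(2/3)^t$, the equilibrium costs $3g+2g$. Placing every job on its other endpoint costs at most $g+2g+R_{2H}$. The ratio tends to $5/3$ as $H\to\infty$.
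\end{proof}

\section{The Barrier for Earlier Policies}\label{se:lower}
We now show that \Rand\ attains neither of our two bounds.

\begin{theorem}\label{th:rand}
The $PoA$ of \Rand\ is at least $2(93+5\sqrt{161})/153>2.04$. For uniform Smith ratios it is at least $2$.
\end{theorem}
\begin{proof}
We use one of two \emph{patterns} of jobs. The first is a single job with weight $1$ and ratio $1$. The second consists of this job and another one with weight $\frac14$ and ratio $16$. Every job of a pattern has $w_jp_j=1$. The sum of its terms $J_{jk}$ in \eqref{eq:rand} with a full copy of the pattern is
\[\beta=\frac12\quad\text{for the first pattern},\qquad\beta=\frac12+\frac4{17}=\frac{25}{34}\quad\text{for the second}.\]
Under Smith's rule, the average cost per job of one pattern is $\kappa=1$ and $\kappa=\frac98$, respectively.

Fix positive integers $\Delta$ and $H$, and let $x$ be the positive root of
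\[\Big(\beta+\frac1{2\Delta}\Big)x^2=1+\beta x.\]
The machines are the vertices of a complete $\Delta$-ary tree of depth $H$. Each edge carries a copy of the pattern, whose jobs can use only the two endpoints. On an edge between depths $d-1$ and $d$, the weights are multiplied by $\omega_d=(x/\Delta)^d$. On a machine of depth $d$, the ratios are multiplied by
\[r_d=(\Delta/x^2)^d\quad\text{for }d<H,\qquad r_H=(1+\beta x)(\Delta/x^2)^H.\]
With the first pattern, this instance has uniform Smith ratios.

Place every job on the endpoint nearer to the root. By \eqref{eq:rand}, a job on an edge between depths $d-1$ and $d$ has cost
\[\omega_d^2r_{d-1}\Big(\Delta\beta+\frac12\Big)=\Delta^{-d}x^2\Big(\beta+\frac1{2\Delta}\Big)=\Delta^{-d}(1+\beta x).\]
If $d<H$, moving to its other endpoint would cost $\omega_d^2r_d+\Delta\omega_d\omega_{d+1}r_d\beta=\Delta^{-d}(1+\beta x)$. If $d=H$, it would cost $\omega_H^2r_H$, which is again the same. So this profile is a pure equilibrium.

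Divided by the number of jobs in the pattern, the cost of the equilibrium is $H(1+\beta x)$. The schedule that puts each copy on its other endpoint and uses Smith's rule has cost $\kappa(H+\beta x)$ in the same units. Let $H\to\infty$ and then $\Delta\to\infty$. The ratio tends to $(1+\beta x)/\kappa$, where now $\beta(x^2-x)=1$. For the first pattern, $x=2$ and the ratio is $2$. For the second, $x=(5+\sqrt{161})/10$, which gives the stated value.
\end{proof}

In particular, the bound $2$ of \cite{K25} for \Rand\ on uniform ratios is tight. The same instance also limits every sequential policy that has an exact potential. The proof uses the argument by which Hart and Mas-Colell \cite{HM89} characterized the Shapley value.

\begin{corollary}\label{co:pot}
A strongly local, sequential policy that induces only exact potential games has $PoA\ge2$, even for uniform Smith ratios.
\end{corollary}
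\begin{proof}
Fix a machine and a set $U$ of jobs having the same ratio on it. Consider the game in which each job of $U$ chooses between this machine and a private one, where its cost is $o_j$. Let $\Phi(S)$ be the potential of the profile in which the set $S$ chooses the common machine, and put $\Psi(S)=\Phi(S)-\Phi(\emptyset)+\sum_{j\in S}o_j$. Exactness means that $c_j(S)=\Psi(S)-\Psi(S\setminus\{j\})$ for all $j\in S$. Summing over $j$, we get
\[|S|\,\Psi(S)=c(S)+\sum_{j\in S}\Psi(S\setminus\{j\}).\]
Since the ratios are equal, $c(S)$ is the same for all sequential policies. By induction on $|S|$, the function $\Psi$, and hence every $c_j(S)$, is the same for all the policies under consideration. \Rand\ is one of them, because $J_{jk}=J_{kj}$ in \eqref{eq:rand}. Thus the policy gives the same costs as \Rand\ on instances with uniform ratios, and Theorem \ref{th:rand} applies.
\end{proof}

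\section{Extension}\label{se:ext}
In the congestion model of Kashaev \cite{K25}, a strategy of a job is a set of machines taken from a given family, such as the edge set of a path in a network. Each machine orders its users by its own policy, and the cost of a job is its weight times the sum of its expected completion times on the chosen machines. The optimum again uses Smith's rule on every machine. The best bounds in \cite{K25} for this benchmark are $32/15$ in general and $2$ for uniform ratios. Since our inequalities concern one machine at a time, they improve both.

\begin{theorem}
In the congestion model, every CCE under \HR\ has cost at most $1.932\,OPT(G)$. For uniform Smith ratios, every CCE under \BS\ has cost at most $\frac{41}{24}OPT(G)$.
\end{theorem}
\begin{proof}
Let $S_i$ and $T_i$ be the users of machine $i$ in a given profile and in an optimal one. If $j$ alone switches to its optimal strategy, its cost becomes $\sum_{i:\,j\in T_i}c_j(S_i\cup\{j\})$. So the proof of Proposition \ref{pr:smooth} applies unchanged, and Theorems \ref{th:main} and \ref{th:unif} give the bounds.
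\end{proof}

\section{Conclusion}\label{se:con}
We have shown that a local policy can keep the equilibrium cost on unrelated machines strictly below twice the optimum, by letting the priority of a job depend on its height level as well as its Smith ratio. We have not determined the optimal constant. For strongly local, anonymous and sequential policies, it lies between $5/3$ and $1.932$ in general, and between $5/3$ and $41/24$ for uniform Smith ratios. We also do not know whether a $PoA$ below $2$ can be combined with guaranteed pure equilibria. By Corollary \ref{co:pot}, a strongly local policy achieving this would need preemption, delays, or an existence proof that does not rest on an exact potential.

\end{document}
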